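\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
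\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Equivariant vector bundles on toric schemes]{Equivariant vector bundles on monoid algebras and the Serre problem for groups of multiplicative type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group scheme action, equivariant vector bundles, toric schemes}
\subjclass[2020]{Primary 13C10; Secondary 14L30}

\begin{abstract}
Let a diagonalizable group scheme $G$ act by characters on the monomials of a monoid algebra $R[M]$. For every commutative ring $R$ and every commutative monoid $M$, we show that all equivariant vector bundles over $R[M]$ are extended from $R$ if and only if all vector bundles over $R[M]^G$ are.

We then determine the groups of multiplicative type, split or not, for which the equivariant Serre problem has a positive answer. For example, the answer is positive for a finite abelian group over $\R$ exactly when the group has no element of order four.
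\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
This paper concerns the theorem of Krishna and Ravi \cite{KR} that equivariant vector bundles on certain affine toric schemes are trivial. We find the exact condition on the base ring and the monoid under which its conclusion holds. We then find exactly how far it extends from diagonalizable groups to their twisted forms.

\subsection{Equivariant Bass-Quillen question}
Let $G$ be a flat affine group scheme over a commutative ring $R$, acting on an $R$-algebra $A$. A {\sl $G$-bundle} over $A$ is a $G$-equivariant $A$-module which is finitely generated and projective over $A$. A {\sl representation} is a $G$-bundle over $R$. A $G$-bundle is {\sl trivial} if it is isomorphic to $F_A = F \otimes_R A$ for a representation $F$.

\begin{ques}\label{ques:EBQ}
Is every $G$-bundle over $\Sym_R(V)$ trivial, for every representation $V$?
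\end{ques}

Over a field, this is the equivariant Serre problem. Over $\C$, the answer is negative for connected non-abelian reductive groups \cite{Knop} and for various finite groups \cite{MP}. It is positive for diagonalizable groups \cite{MJP}, \cite{KS}, and Masuda \cite{Masuda} extended this to complex affine toric varieties.

Krishna and Ravi \cite[Theorem~7.7]{KR} treated a diagonalizable group acting through the torus on $A = R[\sigma \cap L]$, where $\sigma$ is a rational polyhedral cone for a lattice $L$. They proved that all $G$-bundles are trivial under the following assumptions: $R$ is noetherian, projective $R$-modules are free, and finitely generated projective modules are extended from $R$ over all Laurent polynomial rings, as well as over $R[\tau \cap L]$ and $R[\tau \cap L]^G$ for all faces $\tau$ of $\sigma$. We show that the assumption on the single ring $A^G$ is both necessary and sufficient, and that the monoid can be arbitrary.

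\begin{thm}\label{thm:Intro-0}
Let $R$ be a commutative ring and $G = \Spec(R[P])$ a diagonalizable group scheme. Let $M$ be a commutative monoid, and let $G$ act on $A = R[M]$ through a homomorphism $\psi: M \to P$. Then the following are equivalent.
\begin{enumerate}
\item Every $G$-bundle over $A$ is trivial.
\item Every finitely generated projective $A^G$-module is extended from $R$.
\end{enumerate}
\end{thm}

Here $M$ need not be normal, cancellative, torsion-free or finitely generated. If it is cancellative and torsion-free and $R$ is a principal ideal domain, then (2) holds if and only if the monoid $\psi^{-1}(0)$ is semi-normal, by Gubeladze's theorem \cite{Gub}.

Call $R$ a {\sl BQ ring} if finitely generated projective $R[x_1, \dots, x_n]$-modules are extended from $R$ for all $n$. Fields and Dedekind domains are BQ rings, and so are regular rings whose local rings are unramified (see \cite[\S~2.1]{Ces}). We shall see in \S~\ref{section:Affine} that for diagonalizable $G$, Question~\ref{ques:EBQ} has a positive answer over every BQ ring.

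\subsection{Groups of multiplicative type}\label{section:Intro-MT}
Let $R \to R'$ be a finite \'etale Galois extension with group $\Gamma$. A prime will denote base change to $R'$. A finitely generated $\Gamma$-module $P$ defines the group of multiplicative type $G = \Spec(R'[P]^{\Gamma})$. Over a field, these groups include all tori and all finite abelian groups of invertible order.

Freudenburg and Moser-Jauslin \cite{FMJ} found a non-trivial equivariant bundle for the real circle (see also \cite{MJ}). Winkelmann \cite{Win} extended their example to the non-split one-dimensional tori in characteristic zero. We know of no earlier positive answer to Question~\ref{ques:EBQ} for a non-split group. It turns out that there are many such groups, and that the question can be decided for each fiber separately.

\begin{defn}\label{defn:Obs}
Let $W = \bigoplus_{\chi \in P} W_{\chi}$ be a finitely generated projective graded $R'$-module, with each $W_\chi$ of constant rank. For $\lambda \subseteq P$, put $n_W(\lambda) = \sum_{\chi \in \lambda} \rk W_{\chi}$. We call $W$ {\sl obstructed} if there are a subgroup $\Delta \subseteq \Gamma$ and a $\Delta$-stable coset $\lambda$ of a subgroup of $P$ such that $n_W(\lambda) \ge 2$ and $n_W(\lambda)$ divides the cardinality of every $\Delta$-orbit in $\lambda$. A representation $F$ of $G$ is {\sl obstructed} if $F'$ is.
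\end{defn}

A {\sl twisted toric $G$-algebra} is an $R$-algebra $A$ with $G$-action such that $A' = R'[M]$, where $M$ is a finitely generated submonoid of a lattice, $G'$ acts through a homomorphism $\psi: M \to P$, and $\gamma(x^m) \in R'^{\times} x^{\gamma m}$ for some action of $\Gamma$ on $M$. It is {\sl normal} if $M$ is normal, and {\sl pointed} if the unit group $M^{\times}$ is zero. In the pointed case, the non-constant monomials cut out an $R$-point, the {\sl origin}.

\begin{thm}\label{thm:Intro-1}
Assume that $R'$ is an integral domain and a BQ ring. For a representation $F$ of $G$, the following are equivalent.
\begin{enumerate}
\item For every representation $V$, all $G$-bundles over $\Sym_R(V)$ with fiber $F$ at the origin are trivial.
\item The same holds over every normal pointed twisted toric $G$-algebra.
\item $F$ is not obstructed.
\end{enumerate}
These conditions hold for all $F$ if and only if
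\begin{equation}\tag{$*$}
\text{for every prime $\ell$, the image of $\Gamma$ in ${\rm Aut}(P \otimes \Z_{(\ell)})$ has order prime to $\ell$.}
\end{equation}
\end{thm}

Over a field, we obtain the following classification.

\begin{thm}\label{thm:Intro-2}
Let $G$ be an affine group scheme of finite type over a field $k$. Assume that $G$ is commutative or connected. Then Question~\ref{ques:EBQ} has a positive answer if and only if $G$ is of multiplicative type and satisfies $(*)$.
\end{thm}

A torus satisfies $(*)$ only if it is split. For a constant finite abelian group whose exponent $e$ is invertible in $k$, the Galois action is given by the cyclotomic character. So $(*)$ says that $\ell \nmid [k(\mu_{\ell^a}):k]$ for all prime powers $\ell^a$ dividing $e$. Over $\Q$ this means that $e$ is square-free, and over $\R$ that $4 \nmid e$. We do not classify the groups which are both disconnected and non-commutative.

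\vskip .3cm

{\sl Outline of the proofs:}
Theorem~\ref{thm:Intro-0} is proven in \S~\ref{section:Monoid}. From \cite{MJP}, \cite{KS} and \cite[\S~7]{KR} we take the induction on faces, the use of a diagonal matrix of monomials, and the diagonalization of matrices near the boundary. These papers also trivialize the bundle over the open torus. We instead modify it along the boundary so that it descends to $A^G$, and this removes the extra assumptions. In \S~\ref{section:Affine}, we carry out a graded version of the arguments of Horrocks \cite{Horrocks} and Quillen \cite{Quillen}.

In \S~\ref{section:Descent}, we descend triviality from $R'$ to $R$, one dimension of faces at a time. We join the given bundle to a trivial one by a family over $\PP^1$, obtained by gluing along a finite \'etale divisor. This kind of gluing comes from work on the Grothendieck-Serre conjecture \cite{FP}, \cite{CF}, and a related pull-back along a rational function is used in \cite{Liu}. The fibers of the family can be compared when certain Azumaya algebras on the torus orbits are locally isotropic. Definition~\ref{defn:Obs} is designed to detect this, in the spirit of Merkurjev's formula for indices of Tits algebras \cite{Mer}. In \S~\ref{section:Non-triv}, we give an explicit non-trivial bundle for each obstructed fiber. It is modeled on the stably free modules of \cite{OS}, \cite{Stafford} and \cite{MP}.

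\section{Recollection of group actions and patching}\label{section:Recall}
Rings are commutative unless stated otherwise, and need not be noetherian. Let $G$, $\Gamma$ and $P$ be as in \S~\ref{section:Intro-MT}. The diagonalizable case is $\Gamma = 1$.

\subsection{Equivariant modules}\label{section:Mod}
By Galois descent, an equivariant $A$-module $E$ is the same as a $P$-graded $A'$-module $E'$ with a semilinear $\Gamma$-action such that $\gamma E'_{\chi} = E'_{\gamma\chi}$. We call the $P$-degree the {\sl weight}. The functor of invariants is exact and commutes with localization on $A^G$. In particular, $G$-bundles are projective objects. Choosing a $\Gamma$-stable family of homogeneous generators, one sees that every $G$-bundle is a direct summand of some $W_A$, where $W'$ has a finite homogeneous basis permuted by $\Gamma$. A bundle on $\PP^1_A$ will be called {\sl constant} if it is pulled back from $A$.

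\begin{lem}\label{lem:Nak}
Let $I \subseteq A$ be a $G$-stable ideal such that $I^G$ lies in the Jacobson radical of $A^G$.
\begin{enumerate}
\item A finitely generated equivariant module $E$ with $E = IE$ is zero.
\item A map of $G$-bundles which is an isomorphism modulo $I$ is an isomorphism.
\item Let $G$ act trivially on $\PP^1_R$. A $G$-bundle $\sE$ on $\PP^1_A$ which is constant modulo $I$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we may pass to the finite extension $R'$. Homogeneous generators of $E$ then satisfy $y_i = \sum a_{ij}y_j$ with $a_{ij} \in I$ homogeneous of the appropriate weights. The element $\det(1-(a_{ij})) \in 1 + I^G$ is a unit and kills $E$. For (2), apply (1) to the cokernel and then to the kernel, which is a direct summand.

For (3), the modules $H^1(\sE(-1))$ and $H^1(\sE^{\vee}(-1))$ are finitely generated and commute with base change, so they vanish by (1). Thus $\sE$ is trivial on each fiber over $\Spec(A)$. By cohomology and base change, $H^0(\sE) \otimes_A \sO \to \sE$ is an isomorphism.
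\end{proof}

We call a $P$-graded ring $K$ {\sl periodic} if its weights form a subgroup $Q$ and $K_{\chi}$ contains a unit for each $\chi \in Q$. For every graded $K$-module $E$, multiplication then gives an isomorphism
\begin{equation}\label{eqn:Per}
\bigoplus_{\chi} E_{\chi} \otimes_{K_0} K \xrightarrow{\simeq} E,
\end{equation}
where $\chi$ runs over representatives of $P/Q$. If $E$ is finitely generated and projective, then so is each $E_{\chi}$ over $K_0$.

\subsection{Patching}
For idempotents $e, \wt{e}$ of an associative ring, write $e \sim \wt{e}$ if $e = uv$ and $\wt{e} = vu$ for some $u, v$. This says that their images are isomorphic. The next lemma is Quillen's patching argument \cite{Quillen}, combined with the homotopy of Swan and Weibel for graded rings.

\begin{lem}\label{lem:Patching}
Let $\Lambda$ be an $\N$-graded associative algebra over a ring $S$, and let $e = \sum e_i \in \Lambda$ be an idempotent. If $e \sim e_0$ in $\Lambda_{\fp}$ for all primes $\fp$ of $S$, then $e \sim e_0$.
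\end{lem}
\begin{proof}
Put $e(t) = \sum e_it^i$, and likewise for other elements of $\Lambda$. By substitution of variables, the set of $a \in S$ with $e(t + as) \sim e(t)$ in $\Lambda[s,t]$ is an ideal. Given $\fp$, we have $e = uv$ and $e_0 = vu$ in $\Lambda_f$ for some $f \notin \fp$. Put $U = u(t+s)v(t)$ and $V = u(t)v(t+s)$. Then $UV = e(t+s)$, $VU = e(t)$, and $U \equiv V \equiv e(t)$ modulo $s$. After substituting $f^ns$ for $s$ with $n \gg 0$, we can lift $U$ and $V$ to $e(t) + s\Lambda[s,t]$ so that the two identities hold there. So the ideal contains $f^n$. It is therefore the unit ideal, and we put $a = s = 1$, $t = 0$.
\end{proof}

We use this as follows. Let $C = \bigoplus_{i \ge 0} C^{(i)}$ be an algebra with a $G$-stable $\N$-grading, and let $S \to (C^{(0)})^G$ be a ring map. Then a $G$-bundle over $C$ is extended from $C^{(0)}$ if it is so after localization at each prime of $S$. Indeed, one takes $\Lambda = \End_C(W_C)^G$, with $W$ as in \S~\ref{section:Mod}.

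\section{Equivariant vector bundles over monoid algebras}\label{section:Monoid}
In this section, $G$, $M$, $\psi$ and $A$ are as in Theorem~\ref{thm:Intro-0}. We write $M$ additively and put $N = \psi^{-1}(0)$, so that $A^G = R[N]$.

\subsection{Faces}
A {\sl face} of $M$ is a submonoid $\tau$ such that $m_1 + m_2 \in \tau$ implies $m_1, m_2 \in \tau$. Killing the monomials outside $\tau$ gives a graded retraction of $R$-algebras $\pi_{\tau}: A \to R[\tau] \subseteq A$. The smallest face $\langle m \rangle$ containing $m$ consists of those $m_1$ for which $x^{m_1}$ times some monomial is a power of $x^m$. In particular, $\langle 0 \rangle = M^{\times}$. Write $\tau \vee \rho$ for the smallest face containing $\tau$ and $\rho$, so that $\langle m_1 \rangle \vee \langle m_2 \rangle = \langle m_1 + m_2 \rangle$. Let $J_{\tau}$ be the $R$-span of the $x^m$ with $\langle m \rangle = \tau$. Then
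\[
R[\tau] = \bigoplus_{\rho \subseteq \tau} J_{\rho}, \qquad J_{\tau}J_{\rho} \subseteq J_{\tau \vee \rho}.
\]
Thus $J_{\tau}$ is an ideal of $R[\tau]$.

\begin{lem}\label{lem:Lift}
Let $\Sigma$ be a set of faces which is closed under passage to smaller faces, and let $I$ be the ideal $\bigoplus_{\tau \notin \Sigma} J_{\tau}$. For any representation $W$, every equivariant automorphism of $W_{A/I}$ lifts to one of $W_A$.
\end{lem}
\begin{proof}
The ring of equivariant endomorphisms of $W_A$ is $\bigoplus \Lambda_{\tau}$, where $\Lambda_{\tau} = (\End_R(W) \otimes J_{\tau})^G$. Let $g$ be an element of it which is invertible modulo $I$. Choose a finite set $\sF$ of faces, closed under $\vee$, such that $g - 1 \in \Lambda_{\sF} := \bigoplus_{\tau \in \sF}\Lambda_{\tau}$. We show by induction on $|\sF|$ that $g$ is congruent to a unit. If $\sF \cap \Sigma = \emptyset$, then $g \equiv 1$.

Otherwise, some minimal element $\tau$ of $\sF$ lies in $\Sigma$. Since $\pi_\tau$ kills $I$, the element $h = \pi_{\tau}(g) \in 1 + \Lambda_{\tau}$ is invertible over $R[\tau]$, and $h^{-1} = 1 - h^{-1}(h-1) \in 1 + \Lambda_{\tau}$. Now $h^{-1}g - 1$ lies in $\Lambda_{\sF}$ and is killed by $\pi_{\tau}$, so it lies in $\Lambda_{\sF \setminus \{\tau\}}$. The set $\sF \setminus \{\tau\}$ is closed under $\vee$, and the induction hypothesis applies to $h^{-1}g$.
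\end{proof}

\subsection{Extending a trivialization from the boundary}

\begin{prop}\label{prop:Key}
Assume condition (2) of Theorem~\ref{thm:Intro-0}, and that $M$ is not a group. Put $J = J_M$. Let $E$ be a $G$-bundle and $F$ a representation. Then every equivariant isomorphism $F_{A/J} \to E/JE$ lifts to an equivariant isomorphism $F_A \to E$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Lift}, it suffices to show that $E \simeq F_A$. Lift the inverse of the given isomorphism to an equivariant map $v: E \to F_A$. If $J^G = 0$, then $v$ is an isomorphism by Lemma~\ref{lem:Nak}.

Otherwise, $J$ contains a monomial $f$ of weight zero. Every monomial divides a power of $f$, and $J \subseteq \sqrt{fA}$. So $\psi(M)$ is a subgroup of $P$, the ring $A_f$ is periodic, and $v$ is an isomorphism at all points of $V(f) \subseteq \Spec(A)$. Every graded module is the direct sum of its parts with weights in the cosets of $\psi(M)$. Treating one coset at a time and shifting weights, we may assume that $P = \psi(M)$.

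For each weight $\chi$ of $F$, choose a monomial $d_{\chi}$ of weight $\chi$. After replacing $f$ by a power, we have $f = d_{\chi}d^*_{\chi}$ for monomials $d^*_{\chi}$. Let $\wt{F}$ be the module $F$ with trivial action. Multiplication by $d_{\chi}$ and $d^*_{\chi}$ on the summands $F_{\chi} \otimes A$ defines equivariant maps
\[
d: F_A \to \wt{F}_A, \qquad d^*: \wt{F}_A \to F_A, \qquad dd^* = f, \quad d^*d = f.
\]

{\sl Step 1: the modified bundle.} The map $(v, -d^*): E \oplus \wt{F}_A \to F_A$ is surjective, because $v$ is surjective along $V(f)$ and $d^*$ is surjective elsewhere. Its kernel $\wt{E}$ is thus a $G$-bundle. The projection $w: \wt{E} \to \wt{F}_A$ is an isomorphism along $V(f)$, and the projection $\wt{E} \to E$ is an isomorphism elsewhere.

Consider $C = \wt{E}/A\wt{E}^G$. Since $C^G = 0$, we have $C_f = 0$ by \eqref{eqn:Per}. Since $\wt{E}/f\wt{E} \simeq \wt{F}_{A/f}$ is generated in weight zero, we have $C = fC$. As $C$ is finitely generated, it is zero. So $\wt{E}$ is a summand of a free module with a finite basis of weight zero, and hence is extended from $A^G$. By assumption, it is then extended from an $R$-module with trivial action. To identify this module, apply the homomorphism $A \to R$ which sends $x^m$ to $1$ for $m \in M^{\times}$ and to $0$ otherwise. It kills $f$, so the module is $\wt{F}$. We fix an identification $\wt{E} = \wt{F}_A$. Then $w$ is an element of $\End_R(F) \otimes A^G$ which is invertible modulo $f$.

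{\sl Step 2: recovering $E$.} For any such element $w$, put
\[
K(w) = \{(y,z) \in \wt{F}_A \oplus F_A \mid wy = dz\}.
\]
The second projection of $K(w)$ is an isomorphism along $V(f)$, and the first is an isomorphism elsewhere. For $e \in E$, the pair $(fe, dve)$ lies in $\wt{E}$, and we get an equivariant map
\[
E \to K(w), \qquad e \mapsto ((fe, dve), ve).
\]
Its second component is an isomorphism along $V(f)$, and its first component is an isomorphism elsewhere. Hence $E \simeq K(w)$.

{\sl Step 3: diagonalizing $w$.} The isomorphism class of $K(w)$ is unchanged if we multiply $w$ on the right by a unit of $\End_R(F) \otimes A^G$. It is also unchanged if we replace $w$ by $w + fh$, as the map $(y,z) \mapsto (y, z + d^*hy)$ shows. By Lemma~\ref{lem:Lift}, we may therefore assume that $w \equiv 1$ modulo $J$.

Write $w$ as a block matrix for the decomposition $F = \bigoplus F_{\chi}$. The ideal $J^G/fA^G$ is nil, so the diagonal blocks are invertible modulo $f$. Using them as pivots, we clear the off-diagonal blocks modulo $f$, one row after another, by elementary block column operations. These operations preserve the congruence $w \equiv 1$ modulo $J$, and they lift to units over $A^G$. So we may assume that $w$ is block diagonal. It is then also an equivariant endomorphism of $F_A$, and $wd = dw$. The map $F_A \to K(w)$, $z \mapsto (dz, wz)$, is an isomorphism by the argument of Step 2.
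\end{proof}

\subsection{Proof of Theorem~\ref{thm:Intro-0}}
Assume (2). It then holds for every face $\tau$ in place of $M$, because $R[\tau]^G$ is a retract of $A^G$. Let $E$ be a $G$-bundle, written as the image of an equivariant idempotent $e$ on $W_A$. Let $E_{\tau}$ be the image of $\pi_{\tau}(e)$ on $W_{R[\tau]}$. The ring $R[M^{\times}]$ is periodic, so \eqref{eqn:Per} gives a representation $F$ and an isomorphism $u_0: F_{R[M^{\times}]} \to E_{M^{\times}}$.

Let $\sF$ be the finite set of faces generated under $\vee$ by $M^{\times}$ and the faces $\langle m \rangle$ of the monomials occurring in $e$. Number it as $\tau_0 = M^{\times}, \tau_1, \dots, \tau_r$, so that $\tau_i \subseteq \tau_j$ implies $i \le j$. The coefficients of $e$ lie in the subring $B = \bigoplus_i J_{\tau_i}$. We construct $u_i \in (\Hom_R(F,W) \otimes B)^G$ such that $eu_i = u_i$ and $\pi_{\tau_j}(u_i): F_{R[\tau_j]} \to E_{\tau_j}$ is an isomorphism for $j \le i$. Since $\pi_{\tau_r}$ is the identity on $B$, the map $u_r$ will trivialize $E$.

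Suppose $u_{i-1}$ is given and put $\tau = \tau_i$. If $\fq \supseteq J_{\tau}$ is a prime of $R[\tau]$, then $\rho = \{m \in \tau \mid x^m \notin \fq\}$ is a face. It is different from $\tau$, since $\tau$ has the form $\langle m \rangle$. The map from $R[\tau]$ to the residue field of $\fq$ factors through $\pi_{\rho}$. On $B$, the map $\pi_{\rho}$ agrees with $\pi_{\tau_j}$, where $\tau_j$ is the largest member of $\sF$ contained in $\rho$, and $j < i$. It follows that $\pi_{\tau}(u_{i-1})$ is an isomorphism at every such $\fq$, and hence modulo $J_{\tau}$.

By Proposition~\ref{prop:Key}, there is an isomorphism $\pi_{\tau}(u_{i-1}) + \delta: F_{R[\tau]} \to E_{\tau}$, where $\delta$ has coefficients in $J_{\tau}$. Put $u_i = u_{i-1} + e\delta$. This works, because $\pi_{\tau}(e\delta) = \delta$ and $\pi_{\tau_j}(\delta) = 0$ for $j < i$.

Conversely, assume (1) and let $L$ be a finitely generated projective $A^G$-module. Then $L \otimes_{A^G} A \simeq F_A$ for some $F$. As $F_{R[M^{\times}]}$ is generated in weight zero, all weights of $F$ lie in $\psi(M^{\times})$. Multiplication by invertible monomials then gives $F_A \simeq \wt{F}_A$, where $\wt{F}$ has trivial action. Taking invariants, we get $L \simeq \wt{F} \otimes_R A^G$. \qed

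\section{Vector bundles over $\A^n_R$}\label{section:Affine}
We continue to assume that $G$ is diagonalizable.

\begin{lem}\label{lem:Horrocks}
Let $A$ be a $P$-graded ring and $x$ a homogeneous variable. If a $G$-bundle $E$ over $A[x]$ extends to a $G$-bundle $\sE$ on $\PP^1_A$, then $E$ is extended from $A$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Patching}, we may assume that $A^G$ is local. The sum $\mathfrak{M}$ of all proper graded ideals is then proper, and every non-zero homogeneous element of $\ov{A} = A/\mathfrak{M}$ is a unit. We show that $E$ has a homogeneous basis, by induction on the rank of $\ov{\sE} = \sE/\mathfrak{M}\sE$. If the rank is zero, then $\sE = 0$ by Lemma~\ref{lem:Nak}, applied to the fiber at $x = 0$.

All graded $\ov{A}$-modules are free by \eqref{eqn:Per}. So the cohomology of $G$-bundles on $\PP^1_{\ov{A}}$ is free and commutes with base change, and the splitting type of $\ov{\sE}$ is the same at all points of $\Spec(\ov{A})$. After twisting by a multiple of the divisor $\infty$, we may assume that its smallest entry is zero. Then $\ov{\sE}$ is globally generated, $H^1(\ov{\sE}) = 0$, and there is a non-zero homogeneous map $\phi: \ov{\sE} \to \sO$. For some homogeneous section $\ov{s}$, the element $\phi(\ov{s}) \in \ov{A}$ is non-zero, and hence a unit.

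By Lemma~\ref{lem:Nak}, $H^1(\sE) = 0$. So $\ov{s}$ lifts to a homogeneous section $s$ of $\sE$. The image in $\Spec(A)$ of its zero scheme is closed, is defined by a graded ideal, and misses $V(\mathfrak{M})$. It is therefore empty. We apply the induction hypothesis to the bundle $\sE/\sO s$, and note that the resulting extension splits over $A[x]$.
\end{proof}

We shall use Roitman's theorem that a localization of a BQ ring is a BQ ring \cite[Proposition~2]{Roitman}. A polynomial ring over a BQ ring is clearly a BQ ring.

\begin{prop}\label{prop:BQ}
Let $K$ be a periodic ring such that $K_0$ is a BQ ring, and let $x_1, \dots, x_n$ be homogeneous variables. Then every $G$-bundle $E$ over $K[x_1, \dots, x_n]$ is equivariantly extended from $K_0$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n = 0$ being \eqref{eqn:Per}. Let $Q$ be the group of weights of $K$ and $\chi$ the weight of $x = x_1$. We claim that $E_f$ is extended from $K_0$ for some homogeneous $f \in K[x]$ with invertible leading coefficient. If $\chi$ has infinite order in $P/Q$, then $K[x^{\pm 1}]$ is periodic with invariant ring $K_0$, and $f = x$ works by induction.

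Otherwise, let $d$ be the order of $\chi$ in $P/Q$, and choose a homogeneous unit $u \in K$ such that $y = ux^d$ has weight zero. Each weight space of $K[x]$ is free of rank at most one over $K_0[y]$. So the weight spaces of $\ov{E} = E/(x_2, \dots, x_n)E$ are finitely generated and projective over $K_0[y]$, and hence extended from $K_0$. By \eqref{eqn:Per} for $K[x^{\pm 1}]$, the bundle $\ov{E}_x$ is extended from $K_0$.

Let $L$ be obtained from $K[x]$ by inverting all monic polynomials in $K_0[y]$. It is periodic, and $L_0$ is a BQ ring by Roitman's theorem. By induction, $E \otimes_{K[x]} L$ is extended from $L$, necessarily from $\ov{E} \otimes_{K[x]} L$. It is thus extended from $K_0$, and the claim follows by finite presentation.

Put $B = K[x_2, \dots, x_n]$. The subscheme $V(f) \subseteq \A^1_B$ is $G$-stable and closed in $\PP^1_B$. So we can glue $E$ to a constant bundle on $\PP^1_B \setminus V(f)$. By Lemma~\ref{lem:Horrocks}, $E$ is extended from $B$, and we conclude by induction.
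\end{proof}

\begin{cor}\label{cor:Toric}
Let $R$ be a BQ ring and $M$ a finitely generated normal submonoid of a lattice with $M^{\times} = 0$. For every $\psi: M \to P$, all $G$-bundles over $R[M]$ are trivial.
\end{cor}
\begin{proof}
By Gordan's lemma, $N = \psi^{-1}(0)$ is a monoid of the same kind. The linear forms defining its facets identify it with $\N^d \cap L$ for a subgroup $L \subseteq \Z^d$. So $R[N]$ is the invariant ring of $R[\N^d]$ for the grading by $\Z^d/L$. By Proposition~\ref{prop:BQ} and Theorem~\ref{thm:Intro-0} for $\N^d$, finitely generated projective $R[N]$-modules are extended from $R$. Now apply Theorem~\ref{thm:Intro-0} to $M$.
\end{proof}

\section{Equivariant vector bundles on twisted toric schemes}\label{section:Descent}

\subsection{Modules over Azumaya algebras}
The following lemma is an instance of a general theorem on torsors under isotropic groups \cite{CF}. We give a direct proof.

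\begin{lem}\label{lem:Azumaya}
Let $\sA$ be an Azumaya algebra of degree $n$ over a ring $T$. If $n \ge 2$, assume that $\sA$ has a finitely generated projective right module whose $T$-rank is constant and not divisible by $n^2$. Let $\sM$ be a vector bundle of rank $n^2$ and degree zero on $\PP^1_T$ with a right $\sA$-module structure. Then the $\sA[x]$-module $\sM|_{\A^1_T}$ is extended from $\sA$.
\end{lem}
\begin{proof}
Recall that a module over an Azumaya algebra is projective if it is projective over the center. By Lemma~\ref{lem:Patching}, we may assume that $T$ is local. A bar will denote reduction to its residue field. Let $S$ be the simple right $\ov{\sA}$-module, with $\ov{\sA} \simeq S^r$. Say that a finitely generated projective $\sA$-module $L$ has length $a$ if $\ov{L} \simeq S^a$. Any surjection $\ov{L}_1 \to \ov{L}_2$ lifts to a split surjection $L_1 \to L_2$, so a non-negative difference of lengths is a length. If $n \ge 2$, there are therefore modules of lengths $a$ and $r-a$ for some $0 < a < r$.

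The Harder-Narasimhan filtration of $\ov{\sM}$ is $\ov{\sA}$-stable. It splits $\ov{\sA}$-linearly, because $\ov{\sA}$ is semisimple and $H^1(\sO(d)) = 0$ for $d > 0$. Hence
\[
\ov{\sM} \simeq \bigoplus_{i=1}^r S \otimes \sO(d_i), \qquad \sum d_i = 0.
\]
We change $\sM$ along $\infty$ so that all $d_i$ become zero. There is nothing to do if $n = 1$. Otherwise, let $I \subseteq \{1, \dots, r\}$ have $a$ or $r-a$ elements. Lift the projection $\ov{\sM}|_{\infty} \to S^I$ to a surjection of $\sM|_{\infty}$ onto a projective $\sA$-module $L$. The kernel of $\sM \to \sM|_{\infty} \to L$ is a vector bundle with $\sA$-action, and its formation commutes with reduction. Passing to it lowers $d_i$ by one for $i \in I$.

Given $i \ne j$, choose $I$ with $a$ elements such that $i \in I$ and $j \notin I$. Apply this operation to $I$, then to the complement of $(I \setminus \{i\}) \cup \{j\}$, and then twist by $\sO(\infty)$. The net effect is to lower $d_i$ and raise $d_j$ by one. Repeating this, we make all $d_i$ zero. The new bundle is constant by Lemma~\ref{lem:Nak}(3) for the trivial group, and the isomorphism $H^0(\sM) \otimes_T \sO \to \sM$ is $\sA$-linear.
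\end{proof}

\subsection{The set-up}\label{section:Set-up}
Let $R \to R'$, $\Gamma$ and $G$ be as in \S~\ref{section:Intro-MT}, with $R$ arbitrary. Let $A$ be a twisted toric $G$-algebra, with $A' = R'[M]$. Choose a homomorphism $M \to \N$ which vanishes exactly on $M^{\times}$. Summing its translates, we make it $\Gamma$-invariant. It then defines a $G$-stable $\N$-grading $A = \bigoplus A^{(i)}$, where $(A^{(0)})' = R'[M^{\times}]$. Thus $\Spec(A^{(0)})$ is the closed torus orbit, and $A^{(0)} = R$ if $A$ is pointed.

The dimension of a face $\tau$ is the rank of the group $\tau^{\rm gp}$ which it generates. The ideal $\bigoplus_{\dim \tau > j} J_{\tau}$ of $A'$ descends to a $G$-stable $\N$-graded ideal $I_j \subseteq A$. We have $A/I_j = A^{(0)}$ for $j = \dim M^{\times}$, and $I_j = 0$ for $j = \dim M$.

\subsection{The descent theorem}

\begin{thm}\label{thm:Descent}
In the set-up of \S~\ref{section:Set-up}, let $E$ be a $G$-bundle over $A$. Assume that $E' \simeq W \otimes_{R'} A'$ as graded modules, where $W$ is as in Definition~\ref{defn:Obs} and is not obstructed. Then $E$ is equivariantly extended from $A^{(0)}$.
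\end{thm}
\begin{proof}
By Lemma~\ref{lem:Patching}, we may assume that $R$ is local, with residue field $\kappa$.

{\sl Step 1: a cover of $\PP^1_R$.} There is a finite \'etale $R$-algebra $R_1 \neq 0$ which receives a map from $R'$ and is generated over $R$ by a unit. By Nakayama's lemma, the last property can be checked over $\kappa$. If $\kappa$ is infinite, take $R_1 = R'$. If $\kappa$ is finite, tensor $R'$ with a finite \'etale lift of a field extension $\kappa_1/\kappa$ of large degree divisible by $|\Gamma|$. Then $R_1 \otimes \kappa \simeq \kappa_1^{|\Gamma|}$ is generated by a tuple of pairwise non-conjugate generators of $\kappa_1$.

Write $R_1 = R[x]/(g)$, with $g$ monic and $g(0) \in R^{\times}$. Put $Z = V(g)$ and $U = \PP^1_R \setminus Z$. The function $t = g(0)/g(x)$ is regular on $U$, with $t(0) = 1$ and $t(\infty) = 0$. The \'etale map $\A^1_{R'} \to \PP^1_R$ has a section over $Z$. Removing the rest of the preimage of $Z$, we get an open subscheme $V \subseteq \A^1_{R'}$ such that $V \to \PP^1_R$ is an isomorphism over $Z$. Thus $U$ and $V$ form an elementary Nisnevich square. Vector bundles glue along this square and its base changes, and hence so do equivariant ones.

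{\sl Step 2: a family over $\PP^1$.} Put $F = E \otimes_A A^{(0)}$, and denote its pull-backs by subscripts. We prove that $E/I_jE \simeq F_{A/I_j}$ by induction on $j \ge \dim M^{\times}$. Suppose that $\alpha: F_{A/I_{j-1}} \to E/I_{j-1}E$ is an isomorphism. Both $F_{A'}$ and $E'$ are isomorphic to $W \otimes_{R'} A'$. So by Lemma~\ref{lem:Lift}, there is a graded isomorphism $\beta: F_{A'} \to E'$ which lifts $\alpha'$.

Put $C = A/I_j$, $I = I_{j-1}/I_j$ and $Y = \Spec(C)$. Define $h: U \times Y \to Y$ by $c \mapsto t^ic$ for $c \in C^{(i)}$. This is an equivariant map over $A^{(0)}$, where $G$ acts trivially on $\PP^1_R$. Glue $h^*E$ on $U \times Y$ to the pull-back of $F$ on $V \times Y$ by means of $h^*\beta$. This makes sense because $V$ is an $R'$-scheme. We get a $G$-bundle $\sE$ on $\PP^1_C$ with
\[
\sE|_0 \simeq E/I_jE, \qquad \sE|_{\infty} \simeq F_C.
\]
Modulo $I$, the gluing map is the restriction of $h^*\alpha$, which is defined over all of $U$. So $\sE/I\sE$ is the constant bundle defined by $F$.

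We shall show that the restrictions of $\sE$ to $\PP^1 \setminus \{\infty\}$ and $\PP^1 \setminus \{0\}$ are extended from $C$. This will give $\sE|_0 \simeq \sE|_1 \simeq \sE|_{\infty}$, as required. The two cases are alike, and we treat the first.

{\sl Step 3: reduction to the torus orbits.} By Lemma~\ref{lem:Patching}, we may localize at a prime $\fp$ of $C^G$. If $I^G \subseteq \fp$, then $\sE$ is constant over $C_{\fp}$ by Lemma~\ref{lem:Nak}(3). Otherwise, $\Spec(C_{\fp})$ maps to $Y \setminus V(I)$. So it suffices to treat the restriction of $\sE$ to this open subscheme. It is $\Spec(D)$, where
\[
D' = \prod_{\dim \tau = j} D_{\tau}, \qquad D_{\tau} = R'[\tau^{\rm gp}].
\]
The ring $D_{\tau}$ is periodic, with group of weights $Q_{\tau} = \psi(\tau^{\rm gp})$. For a coset $\lambda$ of $Q_{\tau}$, let $\sE_{\tau, \lambda}$ be the summand of $\sE'|_{\PP^1_{D_{\tau}}}$ with weights in $\lambda$. This summand is already defined over $R'[\tau]$. Every non-empty open and closed subset of $\Spec(R'[\tau])$ meets $\Spec(R'[M^{\times}])$, over which $\sE'$ is the constant bundle defined by $W$. Hence $\sE_{\tau, \lambda}$ has degree zero and rank $n = n_W(\lambda)$.

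The group $\Gamma$ permutes these summands. Fix $(\tau, \lambda)$ with $n \ge 1$, and let $\Delta$ be its stabilizer. By Galois descent, it is enough to show that $\sE_{\tau, \lambda}|_{\A^1}$ is extended from $D_{\tau}$, compatibly with the weights and the $\Delta$-action.

{\sl Step 4: passage to an Azumaya algebra.} Let $\sC$ be the category of finitely generated projective graded $D_{\tau}$-modules with weights in $\lambda$ and a compatible semilinear $\Delta$-action. Put $T_1 = (D_{\tau})_0$ and $T = T_1^{\Delta}$. The extension $T \to T_1$ is a base change of $R'^{\Delta} \to R'$, so it is Galois with group $\Delta$. For any $\chi \in \lambda$, Galois descent and \eqref{eqn:Per} give
\[
\Hom_{\sC}(L_1, L_2) \otimes_T T_1 \simeq \Hom_{T_1}((L_1)_{\chi}, (L_2)_{\chi}).
\]
Let $L \in \sC$ be the fiber of $\sE_{\tau, \lambda}$ at $x = 1$. It follows that $\sA = \End_{\sC}(L)$ is an Azumaya $T$-algebra of degree $n$. Applying $\Hom_{\sC}(L, -)$ to $\sE_{\tau, \lambda}$ on the two affine charts, we get a vector bundle $\sM$ of rank $n^2$ and degree zero on $\PP^1_T$ with a right $\sA$-action. The evaluation map $\sM \otimes_{\sA} L \to \sE_{\tau, \lambda}$ is an isomorphism, since in each weight $\chi \in \lambda$ it is the Morita isomorphism for the $T_1$-module $L_\chi$.

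Suppose that $n \ge 2$. As $W$ is not obstructed, $\lambda$ contains a $\Delta$-orbit whose cardinality $m$ is not divisible by $n$. Let $L_1 \in \sC$ be free with one basis element in each weight of this orbit, the basis being permuted by $\Delta$. Then $\Hom_{\sC}(L, L_1)$ is a projective $\sA$-module of $T$-rank $nm$, which is not divisible by $n^2$. So Lemma~\ref{lem:Azumaya} applies for every $n \ge 1$. It shows that $\sM|_{\A^1}$ is extended, and hence so is $\sE_{\tau, \lambda}|_{\A^1}$.
\end{proof}

\section{Non-trivial bundles and the classification}\label{section:Non-triv}

\subsection{An explicit bundle}
Let $F$ be a representation of an affine group scheme $G$. Let $V$ be the affine scheme defined by $\End(F) \oplus \End(F)$, with the conjugation action, and let $z, c$ be the two tautological endomorphisms of $F \otimes \sO_V$. Put
\[
E(F) = {\rm Ker}\left((z^2, \ 1 + \det(z)c): (F \oplus F) \otimes \sO_V \to F \otimes \sO_V\right).
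\]
The first component of this map is invertible where $\det(z) \ne 0$, and the second where $\det(z) = 0$. So $E(F)$ is a $G$-bundle. Its fiber at the origin is $F$, and its formation commutes with base change and with restriction to subgroups.

\begin{prop}\label{prop:Non-triv}
Let $H \subseteq G$ be affine group schemes over a field $k$, and let $\lambda$ be a character of $H$. Let $F = F_1 \oplus F_2$ be a sum of representations of $G$, where $F_1$ is the $\lambda$-eigenspace of $H$. Assume that $n = \dim F_1$ is at least two, and divides the dimension of every representation of $G$ on which $H$ acts by $\lambda$. Then $E(F)$ is not trivial.
\end{prop}
\begin{proof}
Restrict $E(F)$ to the points $(z_1 \oplus 1, c_1 \oplus 0)$ with $z_1, c_1 \in \End(F_1)$. The group $H$ fixes these points, and the $\lambda$-eigenbundle of the restriction is $E(F_1)$. So we may assume that $F = F_1$. Then $H$ acts trivially on $V$. Grade $k[V]$ by the usual degree.

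We claim that every non-zero homogeneous equivariant endomorphism of $F \otimes k[V]$ has non-zero determinant. Its image $L$ is a graded equivariant module of positive rank. This rank equals $\sum (-1)^i \dim {\rm Tor}^{k[V]}_i(L,k)$. The Koszul complex shows that each of these Tor groups is a representation of $G$ on which $H$ acts by $\lambda$. So the rank is divisible by $n$, and the claim follows.

Suppose that $(p,q): F \otimes k[V] \to E(F)$ is an equivariant isomorphism, so that
\begin{equation}\label{eqn:pq}
z^2p + q + \det(z)cq = 0.
\end{equation}
The cokernels of $q$ and $z^2$ are both isomorphic to the quotient of $(F \oplus F) \otimes k[V]$ by the sum of $E(F)$ and the first summand. Comparing Fitting ideals, we see that $\det(q)$ is a non-zero constant times $\det(z)^2$. The claim applies to the highest and the lowest homogeneous components of $q$, and shows that both have degree two. Thus $q$ is homogeneous of degree two.

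The degree two part of \eqref{eqn:pq} now reads $q = -z^2p_0$, where $p_0$ is the constant term of $p$. So $p_0$ is invertible, and \eqref{eqn:pq} gives
\[
\det(z)\, z^{-2}cz^2 = (p - p_0)p_0^{-1}.
\]
The right side is a polynomial. But for $z = {\rm diag}(s, 1, \dots, 1)$ and $c$ the matrix unit $e_{12}$, the left side is $s^{-1}e_{12}$. This is a contradiction.
\end{proof}

\subsection{The condition on the character group}

\begin{lem}\label{lem:Star}
Let $G$ be as in \S~\ref{section:Intro-MT}, with $R'$ a domain. Then $G$ satisfies $(*)$ if and only if it has no obstructed representation.
\end{lem}
\begin{proof}
Assume $(*)$, and let $\lambda = \chi + Q$ be a $\Delta$-stable coset. The cocycle $\delta \mapsto \delta\chi - \chi$ defines a class in $H^1(\Delta, Q)$. By $(*)$, its restriction to a Sylow $\ell$-subgroup is killed by an integer prime to $\ell$. By corestriction, so is the class itself. This holds for all $\ell$, so the class is zero. Hence $\lambda$ contains a fixed point of $\Delta$, and no representation is obstructed.

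Assume now that $(*)$ fails. We shall find $\sigma \in \Gamma$, $\chi \in P$ and a $\sigma$-stable coset $\lambda \ni \chi$ such that all $\langle \sigma \rangle$-orbits in $\lambda$ have the same cardinality $n \ge 2$, and $\Gamma\chi \cap \lambda = \langle \sigma \rangle\chi$. The representation whose weights are the elements of $\Gamma\chi$, each with multiplicity one, is then obstructed.

{\sl Case 1: $\Gamma$ acts trivially on $P \otimes \Q$.} Choose $\sigma$ of $\ell$-power order which acts non-trivially on $P \otimes \Z_{(\ell)}$. The group $(\sigma - 1)P$ is finite and its $\ell$-primary part is non-zero. So it contains a non-zero $\sigma$-fixed element $\epsilon = \sigma\chi - \chi$. Then $\sigma^i\chi = \chi + i\epsilon$, and the coset $\lambda = \chi + \Z\epsilon$ is a single orbit.

{\sl Case 2: $\Gamma$ acts non-trivially on $P \otimes \Q$.} Choose $m \ge 1$ such that $L = mP$ is torsion-free, and $\sigma$ which acts on $L$ with prime order $\ell$. Fix a $\Gamma$-invariant Euclidean norm on $L \otimes \R$, extend it to $L \otimes \C$, and let $\zeta$ be a primitive $\ell$-th root of unity. Each $\chi \in L$ is an orthogonal sum $\sum_{i=0}^{\ell-1}\chi_i$ with $\sigma\chi_i = \zeta^i\chi_i$. All eigenspaces with $i \ne 0$ are non-zero, so some real vector has components of equal non-zero norm in them. Approximating its direction, we find $\chi \in L$ with
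\[
(\ell - 1)\max_{i \ne 0}\|\chi_i\|^2 < \ell \min_{i \ne 0}\|\chi_i\|^2.
\]
Put $\lambda = \{u(\sigma)\chi \mid u \in \Z[X], \ u(1) = 1\}$. This is a $\sigma$-stable coset. For such $u$, we have $u(\zeta) \equiv 1$ modulo $1 - \zeta$, so $u(\zeta) \ne 0$. Hence all orbits in $\lambda$ have $\ell$ elements.

Suppose that $u(\sigma)\chi \in \Gamma\chi$. Equality of norms gives
\[
\sum_{i \ne 0}|u(\zeta^i)|^2\|\chi_i\|^2 = \sum_{i \ne 0}\|\chi_i\|^2,
\]
and therefore $\sum_{i \ne 0}|u(\zeta^i)|^2 < \ell$. This sum is an integer, so it is at most $\ell - 1$. The product of its $\ell - 1$ terms is a positive integer. By the inequality of arithmetic and geometric means, all the terms equal one. By Kronecker's theorem, $u(\zeta)$ is a root of unity, and the congruence shows that $u(\zeta) = \zeta^a$ for some $a$. Then $u(\zeta^i) = \zeta^{ai}$ for all $i$, so $u(\sigma)\chi = \sigma^a\chi$.
\end{proof}

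\subsection{Proof of Theorem~\ref{thm:Intro-1}}
Assume (3), and let $E$ be a $G$-bundle as in (2). By Corollary~\ref{cor:Toric}, $E'$ is trivial, so $E' \simeq F' \otimes_{R'} A'$. Theorem~\ref{thm:Descent} shows that $E$ is trivial.

Next, (2) implies (1). Indeed, $V$ is a summand of a representation $W$ such that $W'$ has a homogeneous basis permuted by $\Gamma$. So $\Sym_R(V)$ is an equivariant retract of the normal pointed twisted toric $G$-algebra $\Sym_R(W)$.

Finally, suppose that $F$ is obstructed by $\Delta$ and a coset $\lambda$ of $Q$. Let $k$ be the field of $\Delta$-invariants in the fraction field of $R'$. The $\Delta$-module $P/Q$ defines a subgroup $H \subseteq G_k$, and $\lambda$ is a character of $H$ defined over $k$. If $H$ acts by $\lambda$ on a representation of $G_k$, its dimension is a sum of cardinalities of $\Delta$-orbits in $\lambda$. The $\lambda$-eigenspace of $F_k$ is a direct summand of dimension $n_{F'}(\lambda)$. By Proposition~\ref{prop:Non-triv}, $E(F)$ is non-trivial over $k$, and hence over $R$. So (1) fails. The last assertion of the theorem is Lemma~\ref{lem:Star}. \qed

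\subsection{Proof of Theorem~\ref{thm:Intro-2}}
A group of multiplicative type over $k$ splits over a finite Galois extension, so Theorem~\ref{thm:Intro-1} applies to it. It remains to find a non-trivial bundle when $G$ is not of multiplicative type.

Suppose that $G$ is not linearly reductive. Let $W$ be a non-semisimple representation of least dimension, and $W_1$ a non-zero proper subrepresentation. Let $G$ act trivially on $k[t]$. The $G$-bundle $W_1[t] + tW[t] \subseteq W[t]$ has the semisimple fiber $W_1 \oplus W/W_1$ at $0$ and the fiber $W$ at $1$. So it is not trivial.

A linearly reductive group is of multiplicative type if it is commutative, or if it is connected and ${\rm char}(k) > 0$ (Nagata's theorem, see \cite[IV, \S~3]{DG}). We are left with a connected non-commutative reductive group in characteristic zero, where the case $k = \C$ is due to Knop \cite{Knop}. Let $F = \mathfrak{g}$ be the adjoint representation. Over $\ov{k}$, choose a maximal torus $T$ and a root $\alpha$. Let $G_1$ be generated by $T$ and a representative of the reflection in $\alpha$. Put $H = {\rm Ker}(2\alpha)$ and $\lambda = \alpha|_H$. The characters of $T$ restricting to $\lambda$ are the odd multiples of $\alpha$, and the reflection permutes them without fixed points. So every representation of $G_1$ on which $H$ acts by $\lambda$ has even dimension. The $\lambda$-eigenspace of $F$ is the summand $\mathfrak{g}_{\alpha} \oplus \mathfrak{g}_{-\alpha}$. By Proposition~\ref{prop:Non-triv}, $E(F)$ is non-trivial for $G_1$, and hence for $G$. \qed

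\begin{remk}
Let $R'$ be a field, let $G$ satisfy $(*)$, and let $A$ be a twisted toric $G$-algebra, not necessarily normal or pointed, with $\psi^{-1}(0)$ semi-normal. The proof of Lemma~\ref{lem:Star} shows that no graded $R'$-module is obstructed. So by \cite{Gub} and Theorems~\ref{thm:Intro-0} and~\ref{thm:Descent}, every $G$-bundle over $A$ is pulled back from the closed torus orbit. It need not be trivial, even for $G = 1$, as the M\"obius line bundle on the real circle shows.
\end{remk}

\end{document}
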